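\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact nonlinear diffusion profiles for Rayleigh-Taylor mixing
at any density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prandtl closure for the mean profile of Rayleigh-Taylor turbulence is
solved exactly for an arbitrary density ratio $R$. The profile is the square
of a combination of Airy functions, and it reduces to the known cubic when
$R\to1$. Two explicit equations fix the bubble and spike heights, which give
the Nusselt number algebraically. For the whole family of power-law closures,
including that of Belen'kii and Fradkin, we prove that the self-similar
profile is unique and attracts localized perturbations. Within this family,
energy conservation excludes a width proportional to $\ln R$ at large $R$.
\end{abstract}

\maketitle

Buoyancy-driven turbulence mixes fluids in oceans, stars and fusion targets.
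The densities involved may differ by a fraction of a percent or by orders of
magnitude, and a description of the mean flow should cover both cases
\cite{sharp,zhou}.

The subject of this Letter is the Rayleigh-Taylor (RT) mixing layer between a
heavy fluid and a lighter one below it. At small density contrast the layer is
symmetric. At large contrast the spikes of heavy fluid travel farther than the
bubbles of light fluid \cite{ds}, and the dependence of the width on the
density ratio $R$ is still debated \cite{goh,gb}.

In the Boussinesq limit, Boffetta, De Lillo and Musacchio \cite{bdm} took an
eddy diffusivity proportional to the mean gradient. They obtained a cubic
profile and a law for the Nusselt number, both in agreement with their
simulations. The same closure has since been applied to porous media
\cite{dz}. For finite $R$, Goh and Blanquart \cite{gb} recently revisited the
related model of Belen'kii and Fradkin \cite{bf}. They solved its similarity
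equation numerically. The closed forms available for it, including the law
$h\propto(\ln R)gt^2$ for the width, come from dropping the nonlinear term.
They also left open which width should serve as mixing length when $R$ is
large. Here we extend the closure of \cite{bdm} to every $R$ and solve it
without approximation. We then treat a family containing both models, for
which we prove uniqueness and attraction, find the asymmetry and the Nusselt
number, and restrict the choice of mixing length.

At large P\'eclet number the density $\rho$ and the incompressible velocity
${\bf v}$ obey
\begin{eqnarray}
&&\rho(\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v})
=-\nabla p+\nabla\cdot\sigma+\rho{\bf g}, \label{eq:1}\\
&&\partial_t\rho+{\bf v}\cdot\nabla\rho=0, \label{eq:2}
\end{eqnarray}
where $\sigma$ is the viscous stress and ${\bf g}=(0,0,-g)$. The domain is
horizontally periodic and vertically unbounded. The flow starts from a
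vanishingly small perturbation of the state at rest with density
$\rho_0(z)=\rho_\pm$ for $\pm z>0$. We set $R=\rho_+/\rho_->1$,
$\Delta\rho=\rho_+-\rho_-$ and $A=(R-1)/(R+1)$.

An overbar denotes a horizontal average. The vertical velocity $w$ has zero
average, and $m=-\overline{\rho w}$ is the downward mass flux. Per unit area,
the released potential energy $P=g\int z(\rho_0-\overline\rho)dz$ and the
kinetic energy $E=\frac12\int\overline{\rho v^2}dz$ satisfy
\begin{equation}
\frac{dP}{dt}=g\int m\,dz,\qquad E\le P .
\label{eq:3}
\end{equation}
The mean density differs from $\rho_0$ in a layer $-h_s<z<h_b$. We call $h_s$
and $h_b$ the spike and bubble heights, and write $h=h_b+h_s$ and $r=h_s/h_b$.

Averaging (\ref{eq:2}) and introducing an eddy diffusivity $K$ gives
\begin{equation}
\partial_t\overline\rho=\partial_z m,\qquad m=K\partial_z\overline\rho .
\label{eq:4}
\end{equation}
The inviscid equations are unchanged when $\rho$ and $p$ are multiplied by the
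same constant. A diffusivity built from the local values of $\overline\rho$
and $\partial_z\overline\rho$ can therefore depend only on their ratio. We
consider the power laws
\begin{equation}
K=k(t)\,|\partial_z\ln\overline\rho|^n,\qquad k=CH^2g^nt^{2n-1},
\label{eq:5}
\end{equation}
where $n>0$, $H(t)$ is a mixing length and $C$ is a pure number. The case
$n=1$ is the only local extension of \cite{bdm} with this invariance that
remains linear in the gradient. The case $n=1/2$ is the model of \cite{bf,gb}.
In the variable $\overline\rho^{\,1/(n+1)}$, (\ref{eq:4}-\ref{eq:5}) is
Trudinger's equation \cite{trudinger}. The closure (\ref{eq:5}) is our one
modeling assumption.

Put $s=1+1/n$ and define the length $\ell(t)$ by
\begin{equation}
\ell^{\,n+2}=(n+2)s^{n+1}\int_0^tk\,dt' .
\label{eq:6}
\end{equation}
We look for an increasing profile $\overline\rho=\rho(\zeta)$, with
$\zeta=z/\ell$ and edges $h_b=a\ell$, $h_s=b\ell$. Define $Y\ge0$ by
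$\rho'=sY^{s-1}\rho$. Then $m=\dot\ell\,\rho Y^s$, and (\ref{eq:4}) becomes
\begin{equation}
(\rho Y^s)'=-\zeta\rho' .
\label{eq:7}
\end{equation}
Dividing by $\rho'$ and requiring the flux to vanish at the edges, we obtain
\begin{equation}
\begin{gathered}
Y'+Y^s=-\zeta,\qquad Y(-b)=Y(a)=0,\\
\ln R=s\int_{-b}^aY^{s-1}d\zeta .
\end{gathered}
\label{eq:8}
\end{equation}
For $s=3$ this is the equation of \cite{bf}, up to a change of scale.
Integration of (\ref{eq:7}) gives $\int\zeta\rho'd\zeta=0$, so every solution
has the same total mass as $\rho_0$.

For $n=1$, (\ref{eq:8}) is a Riccati equation. With $q=\sqrt\rho$ we have
$Y=q'/q$, and it becomes the Airy equation $q''=-\zeta q$. The Wronskian
${\rm Ai}\,{\rm Bi}'-{\rm Ai}'{\rm Bi}=1/\pi$ \cite{dlmf} and the conditions
$q(a)=\sqrt{\rho_+}$, $q'(a)=0$ give, inside the layer,
\begin{equation}
\frac{\rho}{\rho_+}=\pi^2\big[{\rm Bi}'(-a){\rm Ai}(-\zeta)
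-{\rm Ai}'(-a){\rm Bi}(-\zeta)\big]^2 .
\label{eq:9}
\end{equation}
The condition $q'(-b)=0$ says that $\phi={\rm Ai}'/{\rm Bi}'$ takes the same
value at $b$ and at $-a$. Using the Wronskian again,
$q(-b)=\sqrt{\rho_+}\,{\rm Bi}'(-a)/{\rm Bi}'(b)$. The two edges are therefore
fixed by
\begin{equation}
\frac{{\rm Ai}'(b)}{{\rm Ai}'(-a)}
=\frac{{\rm Bi}'(b)}{{\rm Bi}'(-a)}=\sqrt R .
\label{eq:10}
\end{equation}

To identify the branch, let $-a_\infty\simeq-1.0188$ be the first zero of
${\rm Ai}'$. On $[-a_\infty,\infty)$ one has ${\rm Bi}'>0$ and
$\phi'(x)=x/(\pi{\rm Bi}'(x)^2)$. Thus $\phi$ decreases from zero until $x=0$,
and then increases back to zero at infinity. Each $a\in(0,a_\infty)$ has
exactly one partner $b>0$. Moreover
\[
q'=\pi\sqrt{\rho_+}\,{\rm Bi}'(-a){\rm Bi}'(-\zeta)\,[\phi(-a)-\phi(-\zeta)]
\]
is positive between the edges, as required. As $a$ runs from $0$ to
$a_\infty$, $R$ runs from $1$ to infinity. Equations
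(\ref{eq:9}-\ref{eq:10}) therefore solve the model at every density ratio. In
the vacuum limit the profile is simply
$\rho/\rho_+={\rm Ai}(-\zeta)^2/{\rm Ai}(-a_\infty)^2$.

For general $n$, problem (\ref{eq:8}) has exactly one solution for each $R>1$.
To prove this, fix $b>0$ and integrate forward from $Y(-b)=0$. Viewing the
equation as linear, with coefficient $Y^{s-1}$ and source $-\zeta$, shows that
$Y>0$ on $(-b,0]$. The function $U=(1-\zeta)^{1/s}$ satisfies
$U'+U^s>-\zeta$ for $\zeta\le0$, so
\begin{equation}
Y^s\le1-\zeta\qquad(-b\le\zeta\le0).
\label{eq:11}
\end{equation}
For $\zeta>0$ we have $Y'\le-\zeta$. Hence $Y$ reaches a simple zero at some
$a\le\sqrt2$. Distinct solutions cannot cross, so $a$ and $R$ are continuous,
strictly increasing functions of $b$. The inequality $Y\le(b^2-\zeta^2)/2$
shows that $R\to1$ as $b\to0$.

It remains to examine large $b$. The function $D=1-\zeta-Y^s$ is nonnegative
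on $[-b,0]$, and by (\ref{eq:8}) its integral there is $b+Y(0)\le b+1$. With
$\theta=1/(n+1)$ we have $Y^{s-1}=(Y^s)^\theta$, and so
\[
0\le(1-\zeta)^\theta-Y^{s-1}\le(1-\zeta)^{\theta-1}D\le D .
\]
The interval $[0,a]$ contributes $O(1)$ to $\ln R$. Therefore
\begin{equation}
\ln R=\frac{(n+1)^2}{n(n+2)}\,b^{(n+2)/(n+1)}+O(b).
\label{eq:12}
\end{equation}
In particular $R\to\infty$, which completes the proof. We have also found that
the bubble edge $a$ has a finite positive limit, while the spike edge $b$ and
the ratio $r$ grow like $(\ln R)^{(n+1)/(n+2)}$.

The asymmetry can be followed for all $R$ by setting $\zeta=bx$, $Y=b^2W$ and
$\epsilon=b^{2s-1}$. Then
\[
W'=-x-\epsilon W^s,\qquad W(-1)=W(1/r)=0 .
\]
Increasing $\epsilon$ lowers $W$ and moves its second zero to the left. Hence
$r$ increases strictly with $R$, from $1$ to infinity. As $\epsilon\to0$, $W$
tends to $(1-x^2)/2$ and the density gradient becomes proportional to
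$(1-x^2)^{1/n}$. For $n=1$ this is the cubic of \cite{bdm}.

The same equation gives the exact relations
\[
\tfrac12(1-r^{-2})=\epsilon\int W^sdx,\qquad
\ln R=s\epsilon\int W^{s-1}dx .
\]
The integrals of $(1-x^2)^s$ and $(1-x^2)^{s-1}$ over $[-1,1]$ are in the
ratio $2s/(2s+1)$. It follows that
\begin{equation}
\lim_{R\to1}\frac{\ln r}{\ln R}=\frac{n}{3n+2}.
\label{eq:13}
\end{equation}
When $s$ is an integer, $r$ and $\ln R$ are analytic in $\epsilon$ near zero,
for either sign. The function $r^2W(-x/r)$ solves the same problem with
parameter $-\epsilon r^{1-2s}$, and this reflection changes the signs of
$\ln r$ and $\ln R$. Thus $\ln r$ is an odd function of $\ln R$. Up to a factor
$1+O(\ln^3R)$, we find $r=R^{1/5}$ for the Airy profile and $r=R^{1/7}$ for
the model of \cite{bf}. The exponent (\ref{eq:13}) is always below $1/3$,
which is about the value fitted to the immiscible experiments of \cite{ds}.

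These results hold for any history $k(t)$. The growth law follows once the
mixing length is tied to a width of the layer, $H=\lambda\ell$. Equations
(\ref{eq:5}-\ref{eq:6}) then give
\begin{equation}
\ell=\beta gt^2,\qquad\beta=\big(s^{n+1}C\lambda^2/2\big)^{1/n},
\label{eq:14}
\end{equation}
as found in \cite{gb} for $n=1/2$. Take for example $n=1$ and $H=h_b$, so that
$h_b=2Ca^3gt^2$. For small $A$ the relation for $\ln R$ above gives
$a^3\simeq3A/2$. Hence $3C$ is the Boussinesq coefficient
$\gamma_0\simeq0.025$ measured in \cite{bdm}, and at every density ratio
\begin{equation}
h_b=\tfrac23\gamma_0a^3gt^2,\qquad h_s=\tfrac23\gamma_0a^2b\,gt^2,
\label{eq:15}
\end{equation}
with $a,b$ given by (\ref{eq:10}). The coefficient $h_b/(Agt^2)$ tends to
$\frac23a_\infty^3\gamma_0\simeq0.70\,\gamma_0$ as $A\to1$.

We next show that the self-similar profile is the one selected by the model.
Let the initial profile take values in $[\rho_-,\rho_+]$ and equal $\rho_0$
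for $|z|>d$. It need not be monotone. Place the origin so that its total mass
is that of $\rho_0$. As in V\'azquez's treatment of the porous medium equation
\cite{vazquez}, we compare the primitives
\[
\Psi(z,t)=\int_{-\infty}^z(\overline\rho-\rho_-)dz',
\qquad\partial_t\Psi=m .
\]
We consider solutions with values in $[\rho_-,\rho_+]$ and continuous gradient
for $t>0$, whose primitive is continuous down to $t=0$. We also require that
$\Psi-\Psi_0\to0$ at infinity, uniformly on bounded time intervals, where
$\Psi_0=\Delta\rho\max(z,0)$. The self-similar solutions belong to this class,
and we denote their primitives by $\Psi_*(z;\ell)$.

Two such solutions with the same $k(t)$ and $\Psi\le\tilde\Psi$ initially
remain ordered. Otherwise, for some small $\delta>0$, the function
$\Psi-\tilde\Psi-\delta t$ would have a positive maximum over a finite time
interval, attained at some $t>0$. At that point the densities are equal and
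the gradient of the first is not larger. By (\ref{eq:5}) this gives
$m\le\tilde m$, which contradicts $\partial_t(\Psi-\tilde\Psi)\ge\delta$.

Initially $\Psi=\Psi_0$ for $|z|\ge d$, and $\Psi_0\le\Psi\le\Delta\rho\,d$ for
$|z|\le d$. Also $\Psi_*(z;\ell)=\ell\Psi_*(z/\ell;1)\ge\Psi_0$, with
$\Psi_*(0;1)>0$. So $\Psi\le\Psi_*(\cdot\,;\ell_0)$ initially if $\ell_0$ is a
large enough multiple of $d$. The comparison then yields, at all times,
\begin{equation}
\begin{gathered}
\Psi_*(z;\ell)\le\Psi(z,t)\le\Psi_*(z;\ell_1),\\
\ell_1^{\,n+2}=\ell^{\,n+2}+\ell_0^{\,n+2}.
\end{gathered}
\label{eq:16}
\end{equation}
The edges of the layer are the endpoints of the support of $\Psi-\Psi_0$, and
$P=g\int(\Psi-\Psi_0)dz$. Consequently
\begin{equation}
a\ell\le h_b\le a\ell_1,\qquad b\ell\le h_s\le b\ell_1,
\label{eq:17}
\end{equation}
and $P$ lies between its self-similar values at $\ell$ and $\ell_1$.

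The relative error in the heights and the energy is thus $O(\ell^{-n-2})$,
which is $O(t^{-6})$ for $n=1$. This rate is optimal, because the upper bound
in (\ref{eq:16}) is itself a solution of the kind considered. The rescaled
profile converges weakly to $\rho(\zeta)$. If the profile is monotone, $\Psi$
is convex and the convergence is uniform. Finally, suppose $H$ is the actual
value of $h_b$, $h_s$ or $h$ and is initially positive. Then (\ref{eq:17})
gives $\lambda\ell\le H\le\lambda\ell_1$, and (\ref{eq:6}) gives
$\ell/(gt^2)\to\beta$. Within the model, the growth coefficient does not
depend on the initial perturbation.

The turbulent flux can be computed for every $n$ without knowing the profile
explicitly. Let $I=\int\rho Y^sd\zeta$, with all integrals taken over the
layer. Multiplying (\ref{eq:8}) by $\rho$ and using $\int\rho Y'd\zeta=-sI$
gives $I=n\int\zeta\rho\,d\zeta$. Multiplying (\ref{eq:7}) by $\zeta$ gives
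\[
I=\int\zeta^2\rho'd\zeta=\rho_+a^2-\rho_-b^2-2\int\zeta\rho\,d\zeta .
\]
We eliminate the last integral and use $\dot P=g\ell\dot\ell I$ to obtain
\begin{equation}
P=\frac{n\,g}{2(n+2)}\big(\rho_+h_b^2-\rho_-h_s^2\big).
\label{eq:18}
\end{equation}
The released energy is determined by the positions of the two edges alone.
Since $P>0$, we also learn that $r<\sqrt R$.

In dimensionless form, let $Nu=\int m\,dz/(\kappa\Delta\rho)$,
$Ra=Agh^3/(\nu\kappa)$ and $Pr=\nu/\kappa$, with $\nu$ and $\kappa$ reference
values of the kinematic viscosity and the diffusivity. Write
$h=2\gamma Agt^2$. Then $\dot P=4P/t$, and (\ref{eq:3}) and (\ref{eq:18}) give
\begin{equation}
\begin{gathered}
Nu=N(R)\,\gamma^{1/2}Pr^{1/2}Ra^{1/2},\\
N(R)=\frac{2\sqrt2\,n}{n+2}\,\frac{R-r^2}{(R-1)(1+r)^2}.
\end{gathered}
\label{eq:19}
\end{equation}
This is Kraichnan's ultimate scaling \cite{kraichnan}, with a prefactor known
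at every density ratio. For $n=1$, $r=b/a$ is given by (\ref{eq:10}).

By (\ref{eq:13}), $N$ tends to $n/[\sqrt2(3n+2)]$ as $R\to1$. For $n=1$ this
is the constant $1/(5\sqrt2)$ of \cite{bdm}. Eliminating $n$, we find that the
asymmetry exponent (\ref{eq:13}) equals $\sqrt2\,N(1)$ for every closure in
the family. This relation between heat transport and the shape of the layer
has no adjustable parameter. In the opposite limit, (\ref{eq:12}) shows that
$N$ decays like $(\ln R)^{-2(n+1)/(n+2)}$.

The growth coefficient cannot be chosen freely, since the kinetic energy must
be large enough to carry the flux. Consider any flow obeying (\ref{eq:2}) and
(\ref{eq:3}) whose mean density is $\rho(z/\ell(t))$, with $\ell(0)=0$. We
bound its flux by the Cauchy-Schwarz argument of Kalinin, Menon and Wu
\cite{kmw}. Because $\overline w=0$ and
$0\le(\rho-\rho_-)/\rho\le\Delta\rho/\rho_+$,
\[
m^2=\overline{(\rho-\rho_-)w}^{\;2}
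\le\frac{\Delta\rho}{\rho_+}(\overline\rho-\rho_-)\,\overline{\rho w^2}.
\]
The flux vanishes above $h_b$, and mass conservation gives
$\int_{-\infty}^{h_b}(\overline\rho-\rho_-)dz=\Delta\rho\,h_b$. Integrating in
$z$ and using $E\le P$, we get
\[
\dot P\le g\Delta\rho\,(2Ph_b/\rho_+)^{1/2}.
\]
By (\ref{eq:18}), $P$ is a constant multiple of $h_b^2$. Integration in time
therefore yields
\begin{equation}
h_b\le\frac{n+2}{4n}\,\frac{(1-1/R)^2}{1-r^2/R}\,gt^2 .
\label{eq:20}
\end{equation}

The bounds of \cite{kmw} hold for every profile but diverge as $A\to1$. The
bound (\ref{eq:20}) uses the profile and stays finite, because $r^2/R\to0$ by
(\ref{eq:12}). Its limit is $\frac34gt^2$ for $n=1$ and $\frac54gt^2$ for
$n=1/2$. The integral width $4\int X(1-X)dz$, where
$X=(\overline\rho-\rho_-)/\Delta\rho$, is at most $4h_b$ and so is bounded as
well. For the total width $h=(1+r)h_b$ we obtain
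\begin{equation}
h\le{\rm const}\,(\ln R)^{(n+1)/(n+2)}gt^2\qquad(R\to\infty).
\label{eq:21}
\end{equation}
The exponent is $3/5$ for the model of \cite{bf} and $2/3$ for the Airy
profile, and it is below one for every $n$. The law $h\propto\ln R$ remains a
useful approximation at moderate $R$ \cite{goh,gb}, but no choice of mixing
length can extend it to large $R$ without violating (\ref{eq:3}).

This settles, as far as energy conservation can, the question left open in
\cite{gb}. If $C$ is independent of $R$, then (\ref{eq:14}) and (\ref{eq:20})
require $\lambda$ to remain bounded as $R\to\infty$. The bubble height and the
integral width meet this requirement. The total width does not: it would give
$h\propto(\ln R)^{(n+1)/n}gt^2$, that is $(\ln R)^3gt^2$ for $n=1/2$. The
choice $\lambda\propto(\ln R)^{1/5}$ used in \cite{gb} to compute spike and
bubble growth is also excluded in this limit.

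To summarize, the nonlinear diffusion model of RT mixing is exactly solvable
from the Boussinesq limit to the vacuum limit. Its profile, asymmetry and
Nusselt prefactor follow from (\ref{eq:9}), (\ref{eq:10}) and (\ref{eq:19})
without fitting. We have not derived the closure from
(\ref{eq:1}-\ref{eq:2}), and we have not tested it against data at finite
Atwood number. The identity (\ref{eq:18}) offers a direct test: measurements
of the two heights and of the released energy determine $n$, which should come
out the same at all density ratios.

\end{document}
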